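\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[]{Pathwise nonuniqueness at the singular point for the Langevin equation with inelastic boundary conditions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a particle on the half-line which is accelerated by a white noise and bounces at the wall with restitution coefficient $r$. Its law is known to be unique. We prove that, for every $r\in[0,1]$, its trajectory is not determined by the force once it has visited the singular point $(x,v)=(0,0)$. There is no strong solution, pathwise uniqueness fails, and the conditional law of the trajectory given the force has no atoms. If $r<r_c=e^{-\pi/\sqrt3}$ this happens for all initial data. The case $r=0$ answers a question of Bertoin (2008).
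\end{abstract}
\maketitle

\section{Introduction}

Kinetic equations in domains with boundaries are most delicate on the singular set, where the velocity is tangent to the wall. For Fokker-Planck equations, the sharp regularity on this set is now known under several boundary conditions (cf.\ \cite{KW1}, \cite{KW2}). If the wall is inelastic, uniqueness itself is at stake. Hwang, Jang and Vel\'azquez (cf.\ \cite{HJV1}, \cite{HJV2}) studied, with a different normalization of the diffusion, the problem
\begin{equation}\label{FP}
\partial_tP+v\partial_xP=\tfrac12\partial_{vv}P\quad(x>0),\qquad P(0,-v,t)=r^2P(0,rv,t)\quad(v>0).
\end{equation}
They proved uniqueness for $r_c<r\le1$, where $r_c=e^{-\pi/\sqrt3}$, and they showed that for $0<r<r_c$ a further condition is needed at $(0,0)$. The reason goes back to McKean (cf.\ \cite{McK}). Below $r_c$ a particle reaches $(0,0)$ in finite time, and it may then be trapped, be released at once, or be released after a delay. The physics literature contains conflicting simulations of what follows this inelastic collapse (cf.\ \cite{CSB}, \cite{FBA}, \cite{BK}).

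The equation of motion behind (\ref{FP}) is
\begin{equation}\label{SDE}
X_t=x+\int_0^tV_s\,ds\ge0,\qquad V_t=v+B_t-(1+r)\sum_{0<s\le t}V_{s-}\one_{\{X_s=0\}} .
\end{equation}
A solution is a process $Z=(X,V)$ which satisfies (\ref{SDE}) and is adapted to a filtration for which $B$ is a standard Brownian motion. It is strong if it is adapted to the filtration of $B$. The initial state $z=(x,v)$ is either the origin or a point of $\mathcal D=\{x>0\}\cup\{x=0,\ v>0\}$.

For a deterministic force, the impact problem has a unique solution if the force is analytic, but it can have several if the force is only $C^\infty$ (cf.\ \cite{Ba} and the references there). For white noise, Bertoin \cite{Be1}, \cite{Be2} (if $r=0$) and Jacob \cite{J1}, \cite{J2} (if $r>0$) proved that (\ref{SDE}) has a solution and that its law is unique. This solution spends no time at the origin, which is the behaviour called nontrapping in \cite{HJV1}. Thus Newton's equation determines the statistics of the particle after the collapse.

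These results leave open whether it determines the motion. Bertoin asked whether the solution with $r=0$ is strong (cf.\ \cite{Be2}, end of Section 2 and Section 4). To our knowledge this question has not been answered, either for $r=0$ or for $r>0$. The following Theorem settles it for all $r\in[0,1]$.

\begin{theorem}\label{main}
Let $0\le r\le1$ and let $Z$ solve (\ref{SDE}). Suppose that $z=(0,0)$ or $r<r_c$, so that $\zeta=\inf\{t\ge0:Z_t=(0,0)\}$ is finite. Let $Z'$ be a copy of $Z$ which is conditionally independent of $Z$ given $B$. Then $Z$ and $Z'$ solve (\ref{SDE}) with the same $z$ and the same $B$, and
\[
\inf\{t:X_t\ne X'_t\}=\zeta\qquad\text{almost surely.}
\]
In particular, the conditional law of $Z$ given $B$ has almost surely no atoms, there is no strong solution, and pathwise uniqueness fails.
\end{theorem}

\begin{remark}
If $r\ge r_c$ and $z\neq(0,0)$, the origin is never reached, and there is a unique strong solution, obtained by following the collisions one at a time. Therefore (\ref{SDE}) has a strong solution exactly when the particle avoids the singular point.
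\end{remark}

It follows that no numerical method can compute the trajectory from the force, however fine its resolution.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, equation (\ref{SDE}) has uncountably many solutions for almost every path $B$. If $z=(0,0)$, there is $c=c(r)>0$ such that $\PP(|X_t-Y|\ge ct^{3/2})\ge c$ for every $t>0$ and every measurable function $Y$ of the path $B$.
\end{corollary}

Our proof switches to an independent force during a small set of times, and shows that this changes the trajectory by an amount of order one. The idea of testing measurability by such perturbations is taken from Tsirelson (cf.\ \cite{Ts}). Related phenomena are known for rough stochastic flows (cf.\ \cite{LR}) and for obliquely reflected Brownian motion in a quadrant (cf.\ \cite{BB}). The hardest case is $r=0$. There we use the excursion measure found in \cite{Be1}, \cite{J0} to construct an explicit subsolution for the motion of two particles. This involves a few numerical inequalities, which need only elementary functions and five tabulated values of $\Gamma$.

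We say that $f$ has degree $k$ if $f(\lambda^3x,\lambda v)=\lambda^kf(x,v)$. Scaling means this dilation combined with $t\to\lambda^2t$. The letters $c,C$ denote positive constants which may depend on $r$.

Section 2 explains the mechanism informally. Section 3 collects known results and two general Lemmas. The case $r>0$ is treated in Section 4 and the case $r=0$ in Section 5. Section 6 concludes the proofs.

\section{Heuristic description of the separation of trajectories.}

This Section is not used in the proofs. Two particles driven by the same force have constant relative velocity between collisions. Suppose that they reach the wall with a small delay $\Delta$. During the delay one of them has bounced and the other has not, and the force supplies an impulse of order $\sqrt\Delta$. They therefore leave with a relative velocity of order $\sqrt\Delta$. If $r>0$, each collision thus replaces the relative distance by its square root. A particle leaving the origin undergoes infinitely many collisions, so an arbitrarily small perturbation grows to order one.

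If $r=0$, a particle leaves the origin in a single flight, and a collision can also bring two particles closer together. Flights with speeds of order $\delta$ occur about $\delta^{-1/2}$ times in a unit time interval. We must therefore show that two particles at distance $\delta$ from the origin separate with probability at least of order $\delta^{1/2}$. This follows if some function of degree $1/2$ of the pair, vanishing when the particles coincide, grows on average. The natural candidate is the harmonic function $h$ of one particle, which is the limit as $r\to0$ of the function $F_\beta$ in \cite{HJV1}. It is not sufficient by itself. The missing growth comes from the square root effect at the end of very long flights.

\section{Some auxiliary results.}

\subsection{Properties of the solutions of (\ref{SDE}).}\label{known}
We use the following results from \cite{Be1}, \cite{Be2}, \cite{J1}, \cite{J2}. A solution exists and its law is unique. Since $B$ is a function of $Z$, the law of $(Z,B)$ is unique too. Hence it is invariant under scaling, and the strong Markov property holds in any filtration in which $Z$ is a solution. The time spent at the wall has measure zero. If $r<r_c$, the origin is reached from every initial state. If $r\ge r_c$, it is not visited at positive times. If $r>0$, collisions accumulate at the beginning of every excursion from the origin.

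Two copies which are conditionally independent given $B$ are solutions in a common filtration (cf.\ \cite{YW}). We denote by $q$ the probability that two such copies, started at the origin, coincide for all times. Then $q=1$ if and only if $Z$ is a measurable function of $B$. Our goal is to prove that $q=0$.

\subsection{The free particle.}
Under $\PP_z$, the particle starts at $z$ and moves with no wall. Its transition density is
\begin{equation}\label{kernel}
k_t(x,v;y,v')=\frac{\sqrt3}{\pi t^2}\exp\Big(-\frac6{t^3}\Big(y-x-\frac{t(v+v')}2\Big)^2-\frac{(v'-v)^2}{2t}\Big).
\end{equation}
Let $T$ be the first positive time at which $X=0$, and let $u=-V_T$. More generally, let $\tau$ be the first positive time at which $X$ meets an obstacle $O(t)=(wt-x_0)_+$, where $w\ge0$ and $x_0>0$. The first passage formula (cf.\ \cite{Du}, \cite{Ry}) states that $(\tau,O'(\tau)-V_\tau)$ has the density
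\begin{equation}\label{rice}
u\,k_t(z;y)\,\PP_z\big(X>O\text{ on }(0,t)\mid Z_t=y\big),\qquad y=(O(t),O'(t)-u),\quad t,u>0 .
\end{equation}
McKean's formula \cite{McK} reads
\begin{equation}\label{mck}
\PP_{(0,a)}(T\in dt,\ u\in du)=u\,k_t(0,a;0,-u)\operatorname{erf}\big(\sqrt{6au/t}\big)\,dt\,du .
\end{equation}

Let $h(x,v)=x^{1/6}H(v/x^{1/3})$, where, for $\xi\ge0$ and $y=2\xi^3/9$,
\begin{equation}\label{H}
H(\xi)=(\tfrac92)^{1/6}U(-\tfrac16,\tfrac23;y),\qquad H(-\xi)=\tfrac16(\tfrac92)^{1/6}e^{-y}U(\tfrac56,\tfrac23;y),
\end{equation}
and $U$ is the Tricomi function. The function $h$ has degree $1/2$ and $h(0,v)=\sqrt{v_+}$. It solves $vh_x+\frac12h_{vv}=0$, the process $h(Z_{t\wedge T})$ is a martingale, and $h(z)$ is a constant multiple of $\lim_{t\to\infty} t^{1/4}\PP_z(T>t)$ (cf.\ \cite{GJW}).

The last property shows that $h$ is nondecreasing in both variables and, by Pr\'ekopa's theorem, log-concave. Since $H''(\xi)=-2\xi h_x(1,\xi)$, the function $H$ is convex for $\xi\le0$ and concave for $\xi\ge0$. Moreover,
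\begin{equation}\label{Hval}
\begin{gathered}
H(0)=(\tfrac92)^{1/6}\frac{\Gamma(1/3)}{\Gamma(1/6)}=0.61839\ldots,\qquad H'(0)=(\tfrac29)^{1/6}\frac{\Gamma(-1/3)}{\Gamma(-1/6)}=0.46681\ldots,\\
\int_0^\infty\xi^{3/2}H(-\xi)\,d\xi=\tfrac14\Gamma(\tfrac56)\Gamma(\tfrac76)=\frac\pi{12},
\end{gathered}
\end{equation}
where the integral follows from 13.10.7 in \cite{DLMF}. All the decimal values in this paper can be obtained from the recurrence and reflection formulas for $\Gamma$, together with
\[
\Gamma(\tfrac18)\approx7.53394,\quad \Gamma(\tfrac16)\approx5.56632,\quad \Gamma(\tfrac14)\approx3.62561,\quad \Gamma(\tfrac13)\approx2.67894,\quad \Gamma(\tfrac38)\approx2.37044 .
\]

\subsection{The excursion measure for $r=0$.}
Let $n$ be the It\^o measure of the excursions $e=(e_t)_{t<T}$ of $Z$ from the origin when $r=0$. Under $n$, the particle moves freely until it hits the wall, at time $T$ and with speed $u$. By \cite{Be1} and Section 5 of \cite{J0}, we can normalize $n$ as the limit of $h(z)^{-1}\PP_z$, killed at $T$, as $z\to0$ along either of the half-axes $\{(x,0)\}$, $\{(0,a)\}$. The limit holds for bounded continuous functionals which vanish near the zero path. By scaling, $\PP_z(T>t)\le Ch(z)t^{-1/4}$ on these half-axes. From (\ref{mck}) we obtain
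\begin{equation}\label{nTu}
n(T\in dt,\ u\in du)=c_nu^{3/2}t^{-5/2}e^{-2u^2/t}\,dt\,du,\qquad c_n=6\sqrt2\,\pi^{-3/2}.
\end{equation}

We will use the convergence in the form
\begin{equation}\label{conv}
n[f(e_s);T>s]=\lim h(z)^{-1}\E_z[f(Z_s);T>s]\qquad\text{for Borel }f\text{ with }|f|\le C(1+h).
\end{equation}
For bounded $f$, this follows from the Markov property at time $s/2$, because the killed semigroup maps bounded Borel functions to functions continuous in $\{x>0\}$. The general case follows from the bound $\E_z[h(Z_s)^4;T>s]\le C_s(h(z)^4+\E_z[T\wedge s])\le C_sh(z)$, valid for small $z$ on the half-axes. In particular,
\begin{equation}\label{nh}
n[h(e_s);T>s]=1,\qquad s>0 .
\end{equation}

\subsection{Two general Lemmas.}
Suppose that $q=1$. Then the solution from the origin is $Z=\Phi(B)$ for a Borel map $\Phi$. This map is nonanticipating, since the past of $(Z,B)$ is independent of the future increments of $B$. Moreover, $\Phi(B')$ is a solution for any Brownian motion $B'$.

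\begin{lemma}\label{lusin}
Suppose that $q=1$. Let $B,\tilde B$ be independent Brownian motions. Let $\mathcal I_\varepsilon$ be progressively measurable sets of times such that $|\mathcal I_\varepsilon\cap[0,t]|\to0$ in probability as $\varepsilon\to0$, for each $t$. Set $dB'=\one_{\mathcal I_\varepsilon}d\tilde B+\one_{\mathcal I_\varepsilon^c}dB$ and $Z'=\Phi(B')$. Then $\sup_{[0,t]}|X'-X|\to0$ in probability for each $t$.
\end{lemma}

\begin{proof}
The process $B'$ is a Brownian motion, and $B'-B\to0$ locally uniformly in probability. By Lusin's theorem, the map $B\mapsto X$ is uniformly continuous on compact sets of Wiener measure arbitrarily close to one.
\end{proof}

\begin{lemma}\label{growth}
Let $M_k\ge0$ be adapted and let $N=\inf\{k\ge0:M_k\ge1\}$. Suppose that $R\ge1$, $\rho>1$, and $\E[M_{k+1}\wedge R\mid\cF_k]\ge\rho M_k$ on $\{k<N\}$. Then
\[
\E[M_0\wedge R]+(\rho-1)\,\E\sum_{k<N}M_k\le R\,\PP(N<\infty).
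\]
\end{lemma}

\begin{proof}
We have $\E[M_0\wedge R]+(\rho-1)\E\sum_{k<j\wedge N}M_k\le\E[M_{j\wedge N}\wedge R]\le R$. Hence $M_j\to0$ on $\{N=\infty\}$, and we can let $j\to\infty$.
\end{proof}

\section{The case $0<r\le1$: instability of the collisions.}

\begin{proposition}\label{Ppos}
If $r_c\le r\le1$, then $q=0$. If $0<r<r_c$, then $q<1$.
\end{proposition}

We call the first zero of $V$ after a collision an \emph{apex} of $Z$. At an apex we have $Z=(\varrho^3,0)$, and we call $\varrho$ its scale. Given a second solution $Z'$, we define the relative distance at the apex as
\[
d=\min\{1,\ |X'-X|/\varrho^3+|V'-V|/\varrho\}.
\]

Suppose that $Z$ starts at $(1,0)$, collides at time $\tau$ with speed $u$, and has its next apex at time $\sigma$, with scale $\varrho$. Then $\sigma-\tau=(ru)^2\sigma_*$ and $\varrho^3=(ru)^3\mathcal A$. Here $\sigma_*$ is the time which an independent Brownian motion started at $1$ needs to reach $0$, and $\mathcal A$ is the area under it up to that time. In particular, $\E\mathcal A^{\beta/3}<\infty$ for $0<\beta<1$. By scaling and the convergence to $n$, the probability $\PP(u>y)$ is of exact order $y^{-1/2}$ for large $y$. Thus $\E\varrho^\beta$ is finite for $0<\beta<1/2$ and infinite for $\beta=1/2$. We fix $\beta<1/2$ and $R$ such that
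\begin{equation}\label{beta}
\E[\varrho^\beta\wedge R]>1 .
\end{equation}

The proof of Proposition \ref{Ppos} rests on the following Lemma.

\begin{lemma}\label{step}
Let $Z$ start at $(1,0)$ and let $Z'$ be a solution with an arbitrary initial state. Let $d_0,d_1$ be the relative distances at times $0$ and $\sigma$. The following hold for $0<\lambda<1$.

(i) If $Z'$ is driven by $B$ and $d_0>0$, then $\PP(d_1\le\lambda\sqrt{d_0})\le C\lambda^c$.

(ii) If $Z'$ is independent of $Z$, then $\PP(d_1\le\lambda)\le C\lambda^c$.
\end{lemma}

\begin{proof}
We first bound the density of the impact speed of a free particle started at $(x,v)$ with $v\le0$. Put $b=(u-v)/2\geq u/2$ and substitute $t=x/(by)$. By (\ref{kernel}) and (\ref{rice}), this density is at most
\begin{equation}\label{dens}
u\int_0^\infty k_t(x,v;0,-u)\,dt\le\frac{Cub}x\int_0^\infty e^{-6b^3y(y-1)^2/x}dy\le\frac{Cu}{\sqrt{xb}}\le C\sqrt{\frac ux}.
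\end{equation}
The same formulas show that $\tau$ has a bounded density.

(i) We may assume that $\lambda$ is small. Let $\eta=\lambda^{1/45}$, $D=X'-X$ and $W=V'-V$. Outside an event of probability $C\eta^c$ the following hold:
\begin{itemize}
\item[(a)] $\tau$, $u$, $\sigma-\tau$ and $\varrho$ lie in $[\eta,1/\eta]$;
\item[(b)] $|B_t-B_s|\le\eta^{-1}|t-s|^{1/3}$ for $s,t\le2/\eta$;
\item[(c)] $X_t\ge\eta^3$ whenever $t\le\tau$ and $V_t=0$;
\item[(d)] $|D_0+W_0\tau|\ge\eta^2(|D_0|+|W_0|)$.
\end{itemize}
Indeed, the variables in (a) have finite moments of small positive and negative orders, and (b) is standard. If (c) fails, then $u\le C\eta$ with conditional probability at least $1/2$, by the Markov property and scaling, and (\ref{dens}) applies. Property (d) follows from (a) if $|W_0|\le\frac\eta4(|D_0|+|W_0|)$. Otherwise it excludes an interval of values of $\tau$ of length at most $8\eta$.

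Assume (a)--(d). For $|t-\tau|\le\eta^9$ we have $V_t=-u+O(\eta^2)$ before $\tau$, and $V_t=ru+O(\eta^2)$ after $\tau$. Using (c) and the monotonicity of $X$ on $[\tau,\sigma]$, we obtain
\begin{equation}\label{height}
X_t\ge c\eta\min\{|t-\tau|,\eta^9\},\qquad0\le t\le\sigma .
\end{equation}

Assume also that $d_1\le\lambda\sqrt{d_0}$, so that $|D_\sigma|+|W_\sigma|\le\eta^{42}$. We follow the particles backwards in time. Let $t_2\in[\tau,\sigma]$ be the last time at which one of them is at the wall. Since $W$ is constant on $[t_2,\sigma]$, both heights at $t_2$ are at most $2\eta^{41}$. By (\ref{height}), $t_2-\tau\le C\eta^{40}$, and both velocities at $t_2$ are $ru+O(\eta^2)$. Hence the other particle collided at a time $t_1\in[t_2-C\eta^{40},t_2]$, and both incoming velocities were $-u+O(\eta^2)$. The collision rule gives
\[
W_\sigma=-rW_{t_1-}\pm(1+r)(B_{t_2}-B_{t_1}),
\]
so that $|W_{t_1-}|\le C\eta^{12}$. Going further back, we have $|D|\le C\eta^{11}$ as long as $Z'$ has no earlier collision. There is none in $[\tau-\eta^9,t_1)$, where $V'<0$, and none before that, where $X\ge c\eta^{10}$.

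Therefore $t_1$ coincides with the stopping time at which one of the particles first reaches the wall. At this time the other particle has negative velocity and, by (d), height $|D_0+W_0t_1|\ge\eta^2d_0/2$. Let $u_*$ be its impact speed. On the event under consideration we have $u_*\le2/\eta$ and
\[
|(1+r)u_*-y|=|W_\sigma|\le\lambda\sqrt{d_0}/\eta,
\]
where $y=|W_{t_1}|$ is $\cF_{t_1}$-measurable. By (\ref{dens}), this has conditional probability at most $C\lambda\eta^{-5/2}$. This proves (i).

(ii) Let $\eta=\lambda^{1/4}$ and $t_0=\eta^3/10$, and let $B'$ drive $Z'$. We condition on $Z$ and assume (a). If $d_1\le\lambda$, then $X'_\sigma\ge\eta^3/2$ and $|V'_\sigma|\le\lambda/\eta$. The oscillation of $B'$ on $[\sigma-t_0,\sigma]$ exceeds $1$ with probability at most $Ct_0$. If it does not, then $Z'$ has no collision in this interval, so that $|V'_{\sigma-t_0}+B'_\sigma-B'_{\sigma-t_0}|\le\lambda/\eta$. This has probability at most $C\lambda\eta^{-5/2}$.
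\end{proof}

\begin{proof}[Proof of Proposition \ref{Ppos}]
By Lemma \ref{step} and H\"older's inequality, there is $\alpha>0$ such that $\E[\varrho^\beta d_1^{-\alpha}]$ is at most $Cd_0^{-\alpha/2}\le d_0^{-\alpha}+C'$ in case (i), and at most $C$ in case (ii).

Consider consecutive apexes $\sigma_0<\sigma_1<\dots$ of $Z$, where $\sigma_0$ is a stopping time. Let $Y_k=\varrho_k^\beta d_k^{-\alpha}$ and $N=\inf\{k:\varrho_k\ge1\}$. If the two forces agree after $\sigma_0$, scaling gives $\E[Y_{k+1}\mid\cF_{\sigma_k}]\le Y_k+C\varrho_k^\beta$. By (\ref{beta}), Lemma \ref{growth} applies to $M_k=\varrho_k^\beta$. Therefore
\begin{equation}\label{lyap}
\E[Y_N;N<\infty\mid\cF_{\sigma_0}]\le Y_0+C\,\PP(N<\infty\mid\cF_{\sigma_0}).
\end{equation}
If the particles move independently on $[\sigma_0,\sigma_1]$ and the forces agree afterwards, then (\ref{lyap}) holds with $Y_0$ redefined as $0$.

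Now let $Z$ start at the origin, and let $\sigma^*$ be its first apex of scale at least $1$. This time is finite, since the supremum of the scales is positive and its law is invariant under dilations. In each of the two cases we will construct solutions $Z'$, depending on $\varepsilon$, such that $\limsup_{\varepsilon\to0}\PP(d(\sigma^*)\le\lambda)\le C\lambda^\alpha$. This implies that, for each $\theta>0$, there are $t,c>0$ with
\begin{equation}\label{sep}
\limsup_{\varepsilon\to0}\PP\Big(\sup_{[0,t]}|X'-X|<c\Big)\le\theta .
\end{equation}
Indeed, if $t$ is large and $t'$ is small, then with high probability $\sigma^*+t'\le t$ and $X\ge1/2$ on $[\sigma^*,\sigma^*+t']$. If $|X'-X|<c<1/2$ on this interval, then $X'-X$ is affine there and $d(\sigma^*)\le c+2c/t'$.

\emph{The case $r\ge r_c$.} Let $Z'$ start at the origin, be independent of $Z$ up to time $\varepsilon$, and be driven by $B$ afterwards. Let $\sigma_0$ be the first apex after time $\varepsilon$. The law of $Z_\varepsilon$ has no atoms, and the motion can be reconstructed backwards in time away from the origin. Hence $d_0>0$ almost surely. By scaling, $Y_0\to0$ in probability. Since $\sigma_N=\sigma^*$ when $\sigma^*>\varepsilon$, inequality (\ref{lyap}) gives (\ref{sep}).

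Given $\mathcal G_\varepsilon=\sigma(B_t-B_\varepsilon:t\ge\varepsilon)$, the paths $X$ and $X'$ are independent and have the same law. As $\varepsilon\to0$, these $\sigma$-fields increase to $\sigma(B)$. By martingale convergence, $(X,X')$ converges in law to the pair which defines $q$. The event in (\ref{sep}) is open, so $q\le\theta$ for every $\theta>0$.

\emph{The case $0<r<r_c$.} Suppose that $q=1$. In each excursion of $Z$ from the origin, let $\sigma_0$ be the first apex of scale at least $\varepsilon$, if there is one, and let $\sigma_1$ be the next apex. Let $\mathcal I_\varepsilon^c$ consist of the intervals from $\sigma_1$ to the end of the excursion, and define $Z'$ as in Lemma \ref{lusin}. By Subsection \ref{known}, almost every time lies outside $\mathcal I_\varepsilon$ for all small $\varepsilon$. Hence that Lemma applies.

Given $\cF_{\sigma_0}$, the path $Z'$ agrees up to $\sigma_1$ with a solution independent of $Z$, namely the one which keeps the force $\tilde B$ forever. Thus (\ref{lyap}) holds with $Y_0=0$. We sum it over the successive excursions, up to the first one with $N<\infty$. The right-hand sides add up to at most $C$, and so $\E[d(\sigma^*)^{-\alpha};N\ge1]\le C$, where $N$ refers to the excursion containing $\sigma^*$. This excursion has apexes before $\sigma^*$, so $N\ge1$ for small $\varepsilon$. We obtain (\ref{sep}), which contradicts Lemma \ref{lusin}.
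\end{proof}

\section{The case $r=0$: a subsolution for two particles.}

\begin{proposition}\label{Pzero}
If $r=0$, then $q<1$.
\end{proposition}

\subsection{Definition of some operators.}
Let $Z$ start at the origin, and let $L$ be its local time there, normalized according to $n$. Indexed by local time, the durations and impact speeds $(T_j,u_j)$ of the excursions form a Poisson point process with intensity (\ref{nTu}). We set
\[
t_\ell=\sum_{j\le\ell}T_j,\qquad A_\ell=\sum_{j\le\ell}u_j,\qquad I_\ell=\sum_{i<j\le\ell}u_iT_j,\qquad\mu=\int_0^\infty\PP\big((t_\ell,A_\ell,I_\ell)\in\cdot\,\big)\,d\ell .
\]

Let $Z^z$ be the free particle started at $z=(x,v)\in\mathcal D$ and driven by the same $B$. Let $T_z$ be the time at which it hits the wall. For Borel $f\ge0$ with $f(0,0)=0$ we define
\[
\cP f(z)=\E f(Z_{T_z}).
\]
This is the transition operator of the pair, observed each time that the two particles exchange the role of being at the origin.

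The function $X^z_t-X_t=x+vt-\int_0^t(V_s-B_s)\,ds$ is concave. At time $t_\ell$ we have $Z=(0,0)$ and $Z^z=(x+vt_\ell-I_\ell,\ v-A_\ell)$. Hence $t_\ell<T_z$ if and only if $I_\ell<x+vt_\ell$. We define
\[
Gf(z)=\int_{\{I<x+vt\}}f(x+vt-I,\ v-A)\,d\mu,\qquad g(z)=G1(z)=\E L_{T_z}.
\]
The function $g$ has degree $1/2$ and is nondecreasing in both variables.

Finally, let $\tau$ be the first time at which the position of an excursion meets the line $t\mapsto-x-vt$. We define
\[
\cS f(z)=n[f(e_\tau);\tau<T],\qquad p=1-\cS h .
\]
If $v\ge0$, then $\cS f=0$ and $p=1$.

\begin{lemma}\label{GS}
We have $\cP=G\cS$. The function $p$ has degree $0$, takes values in $[0,1]$ and is nondecreasing in $v$. Moreover, $Gp\le h$.
\end{lemma}

\begin{proof}
The first assertion is the compensation formula for the excursion which contains $T_z$. Optional stopping and (\ref{nh}) give
\begin{equation}\label{plim}
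p(z)=\lim_{s\to\infty}n[h(e_s);s<\tau\wedge T],
\end{equation}
which proves the second assertion. For the third, write $z'=(x',v')=(x+vt-I,v-A)$. The compensation formula for the excursion which contains a fixed time $\theta$ gives
\[
h(z)=\E[h(Z^z_\theta);\theta<T_z]=\int_{\{x'>0,\ t<\theta\}}n\big[h\big(e_s+(x'+v's,v')\big);s<\tau\wedge T\big]\,d\mu ,
\]
where $s=\theta-t$ and $\tau$ is the crossing time associated with $z'$. If we rescale $s$ to $1$, the shift $(x'+v's,v')$ tends to zero as $\theta\to\infty$. By (\ref{nh}), dominated convergence and (\ref{plim}), the lower limit of the integrand is at least $p(z')$. Fatou's lemma concludes the proof.
\end{proof}

We can now define the subsolution. Let
\[
\chi(x,v)=\Big(1-\Big(\frac{|v|}{0.16\,x^{1/3}}\Big)^{3/8}\Big)_+\quad\text{if }v<0,\qquad\chi(x,v)=1\quad\text{if }v\ge0,
\]
and set
\begin{equation}\label{defF}
\psi=0.995\,(1-p)+0.8\,(1-\chi)\,p,\qquad F=G\psi,\qquad K=F-h .
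\end{equation}

\begin{proposition}\label{sub}
The function $F$ has degree $1/2$. It satisfies $cg\le F\le0.995\,g$ and $\cP F\ge1.002\,F$ in $\mathcal D$.
\end{proposition}

It suffices for the last inequality to prove that $\cS F\ge1.002\,\psi$. We know $\cS h=1-p$ exactly. We will first show that $K\ge0$, and then bound $\cS K$ from below using only long excursions.

\subsection{Computation of some integrals related to the local time.}

\begin{lemma}\label{moments}
Under $\mu$, the variables $t^{1/4}$ and $J=I/t^{3/2}$ have a product distribution: $c_L$ times Lebesgue measure on $(0,\infty)$ for the first, and a probability law for the second. The same holds for $A^{1/2}$ and $\vartheta=t/A^2$, with $2/3$ in place of $c_L$. We have
\[
c_L=\frac{2^{1/4}\sqrt\pi}{3\Gamma(5/4)}=0.77515\ldots,\qquad m:=\E J=\frac{\Gamma(1/4)}{4\sqrt2\,\Gamma(3/4)}=0.52302\ldots,\qquad\E\vartheta=\frac43,
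\]
and
\begin{equation}\label{two}
g(0,1)=c_L\,\E J^{-1/2}=2 .
\end{equation}
\end{lemma}

\begin{proof}
The triple $(t_\ell,A_\ell,I_\ell)$ has the law of $(\ell^4t_1,\ell^2A_1,\ell^6I_1)$. This gives the product structure. From (\ref{nTu}) we obtain $n(u>y)=\frac3\pi y^{-1/2}$ and
\begin{gather*}
\Psi:=n(1-e^{-T})=2^{-1/4}c_n\Gamma(\tfrac54)\Gamma(\tfrac34),\qquad n(Te^{-T})=\frac\Psi4,\qquad n(ue^{-T})=\frac{3\Psi}{4\sqrt2},\\
\Psi_1:=n(1-e^{-u})=\frac3{\sqrt\pi},\qquad n(Te^{-u})=\Psi_1 .
\end{gather*}
The exponential and Palm formulas for Poisson processes give
\[
\mu(e^{-t})=\frac1\Psi,\qquad\mu(Ie^{-t})=\frac{n(ue^{-T})\,n(Te^{-T})}{\Psi^3},\qquad\mu(e^{-A})=\frac1{\Psi_1},\qquad\mu(te^{-A})=\frac{n(Te^{-u})}{\Psi_1^2}.
\]
The first and third identities give the constants $c_L$ and $2/3$. The left-hand sides of the other two equal $m\,\Gamma(7/4)/(\Gamma(1/4)\Psi)$ and $3\,\E\vartheta/(4\Psi_1)$. This gives $m$ and $\E\vartheta$.

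It remains to prove (\ref{two}). We have $g(0,1)=\mu(I<t)=c_L\E J^{-1/2}=\E\sqrt{t_1/I_1}$. Reversing the order of the excursions shows that $(t_\ell,I_\ell)$ has the law of $(t_\ell,\hat I_\ell)$, where $\hat I_\ell=\sum_{j\le\ell}u_jt_{j-}$. Since $n(\log(1+yu))=3\sqrt y$, the compensation formula gives
\[
\E\log\frac{\hat I_2}{\hat I_1}=3\int_1^2\E\sqrt{t_\ell/\hat I_\ell}\,d\ell=3\,g(0,1)\log2 .
\]
On the other hand, $\hat I_2\ge\hat I_1$, and $\hat I_2$ has the law of $2^6\hat I_1$. The left-hand side therefore equals $\int_{\mathbb R}[\PP(\log\hat I_1\le y)-\PP(\log\hat I_2\le y)]\,dy=6\log2$.
\end{proof}

\begin{lemma}\label{gbounds}
The function $g$ is finite. For $w>0$ and $b\ge0$ we have
\begin{gather}
c_L\big(w+\min\{m^{2/3},\,mw^{-1/2}\}\big)^{-1/4}\le g(1,-w)\le c_Lw^{-1/4},\label{gneg}\\
g(1,b^2)\ge2b,\qquad g(1,b^2)\ge\begin{cases}0.863+0.618\,b+0.2\,b^2,&b\le1/2,\\0.575+1.25\,b,&b\ge1/2.\end{cases}\label{gpos}
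\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{moments}, $g(1,v)=c_L\E\lambda(J)$, where $\lambda>0$ solves $J=\lambda^{-6}+v\lambda^{-2}$. This is finite by (\ref{two}). With $\rho=v\lambda^4>-1$ we compute
\[
\lambda''(J)=\frac34\lambda^{13}\frac{7+\rho}{(3+\rho)^3}>0 .
\]
Let $y_0=\lambda(m)^{-2}$, so that $y_0^3+vy_0=m$.

Suppose that $v=-w$. Then $y_0^2=w+m/y_0$ and $y_0\ge\max\{m^{1/3},w^{1/2}\}$. Jensen's inequality gives the lower bound in (\ref{gneg}). The upper bound follows from $\rho>-1$.

Now let $v=b^2$. Then $g(1,v)\ge g(0,v)=2b$. We claim that $\lambda(J)-\frac23bJ^{-1/2}$ is convex. Since $(bJ^{-1/2})''=\frac34\lambda^{13}\rho^{1/2}(1+\rho)^{-5/2}$, this amounts to the nonnegativity of
\[
9(7+\rho)^2(1+\rho)^5-4\rho(3+\rho)^6=441-585\rho-783\rho^2+855\rho^3+1395\rho^4+621\rho^5+99\rho^6+5\rho^7
\]
for $\rho\geq0$. This holds because $585\rho\le855\rho^3+187$ and $783\rho^2\le1395\rho^4+110$. Jensen's inequality and (\ref{two}) now give
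\[
g(1,v)\ge c_Ly_0^{-1/2}+\tfrac23b\,(2-c_Lm^{-1/2})\ge c_Ly_0^{-1/2}+0.618\,b .
\]
For $v\le1/4$ we have $y_0\le0.806-0.4v$, since at this point $y^3+vy\ge0.5236+0.026v-0.014v^2-0.064v^3>m$. Hence $c_Ly_0^{-1/2}\ge0.863+0.2v$. This proves the case $b\le1/2$.

Suppose that $b\ge1/2$. Let $\E^*$ be the expectation with the weight $\frac{c_L}2J^{-1/2}$, which has mass one by (\ref{two}). Put $y=J^{1/2}$ and $\nu=J^{1/2}\lambda(J)$. Then
\[
y=y(\nu)=\nu(\nu^2-v)^{1/4},\qquad\E^*\nu=\tfrac12g(1,v),\qquad\E^*y=\tfrac12c_L,\qquad\E^*y^3=\tfrac12c_Lm .
\]
Let $\varkappa=1/(96b^3)\le1/12$. We claim that $y-\varkappa y^3$ is a concave function of $\nu$. Its second derivative is $(1-3\varkappa y^2)y''-6\varkappa yy'^2$, where
\[
y''=\tfrac34\nu(\nu^2-2v)(\nu^2-v)^{-7/4},\qquad6yy'^2=\tfrac32\nu(3\nu^2-2v)^2(\nu^2-v)^{-5/4}.
\]
If $\nu^2\le2v$, then $y''\le0$ and $3\varkappa y^2\le1$. If $\nu^2\ge2v$, the inequalities $(3\nu^2-2v)^2\ge48v(\nu^2-2v)$ and $\nu^2-v\ge v$ give $0\le y''\le6\varkappa yy'^2$. The claim follows.

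Let $\bar\nu=\E^*\nu\geq b$. Jensen's inequality gives $y(\bar\nu)\ge\frac12c_L(1-m/12)>0.3706$, and therefore $2\bar\nu^5(\bar\nu-b)\ge y(\bar\nu)^4>0.0188$. On the other hand, $\max_{\nu>0}2\nu^5(0.46-0.6\nu)<0.0164$. Hence $\bar\nu-b>0.46-0.6\bar\nu$, which is the last bound in (\ref{gpos}).
\end{proof}

\begin{lemma}\label{Kpos}
We have $K\ge0$ in $\mathcal D$. If $v\le0$, then $K\ge0.995\,g-1.37\,h$.
\end{lemma}

\begin{proof}
Since $\psi\ge0.995-0.195\,p-0.8\,\chi$, Lemma \ref{GS} gives
\begin{equation}\label{K1}
K\ge0.995\,g-1.195\,h-0.8\,G\chi .
\end{equation}
Let $\Theta$ have the distribution function $y^{3/8}$ on $[0,1]$, so that $\E\Theta=3/11$ and $\E\sqrt\Theta=3/7$. Put $a=0.16\,\Theta$. Then $\chi(x,v)=\PP(v>-ax^{1/3})$, and hence
\begin{equation}\label{Gchi}
G\chi(1,v)\le\E\,\mu\big(A<v+a(1+v_+t)^{1/3}\big).
\end{equation}

Suppose first that $v=-w\le0$. By (\ref{Gchi}), $0.8\,G\chi(1,-w)$ vanishes for $w\ge0.16$, and it is always at most $0.8\cdot\frac23\cdot0.4\cdot\frac37<0.092$. By convexity, $H(-0.16)\ge H(0)-0.16H'(0)>0.543$. Thus $0.8\,G\chi\le0.17\,h$, and the second assertion follows. Next, (\ref{gneg}) and the log-concavity of $H$ give
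\[
g(1,-w)\ge c_Lm^{-1/6}e^{-w/(4m^{2/3})}\ge0.863\,e^{-0.39w},\qquad H(-w)\le0.6184\,e^{-0.75w}.
\]
Since $0.995\cdot0.863>1.37\cdot0.6184$, we obtain $K\ge0$.

Suppose now that $v=b^2>0$. Write $y=A^{1/2}$ and $a_0=v+a$. Since $(1+vt)^{1/3}\le1+(v\vartheta)^{1/3}y^{4/3}$, the condition in (\ref{Gchi}) implies
\[
(y^2-a_0)_+^3\,y^{-4}\le a^3v\vartheta .
\]
The left-hand side is nondecreasing in $y$. It is also convex, since its second derivative is $2+18a_0^2y^{-4}-20a_0^3y^{-6}\ge0$ for $y^2\ge a_0$. Let $\bar y$ be the mean over $\vartheta$ of the largest admissible $y$. The measure in (\ref{Gchi}) is then at most $\frac23\bar y$. Jensen's inequality gives $\bar y^2-a_0\le a(4v/3)^{1/3}\bar y^{4/3}\le1.101\,a\bar y^2$. Hence
\[
\bar y^2\le\frac{v+a}{1-1.101a}\le v+\Theta\,(0.195+0.214v).
\]
Using also the concavity of $H$, we obtain from (\ref{K1}) that $K(1,b^2)\ge0.995\,g(1,b^2)-\mathcal R(b)$, where
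\[
\mathcal R(b)=1.195\,(0.6184+0.4669\,b^2)+\tfrac8{15}\,\E\sqrt{b^2+\Theta(0.195+0.214\,b^2)} .
\]
The function $\mathcal R(b)-0.2b^2$ is convex. On $[0,0.5]$ and on $[0.5,0.8]$ it is therefore enough to compare $\mathcal R$ with the two polynomial bounds in (\ref{gpos}) at the endpoints. We use $\E\sqrt\Theta=3/7$ at $b=0$, and Jensen's inequality with $\E\Theta=3/11$ at the other two points:
\[
\begin{array}{l|ccc}
b&0&0.5&0.8\\\hline
\text{upper bound for }\mathcal R(b)&0.841&1.180&1.553\\
\text{lower bound for }0.995\,(0.863+0.618b+0.2b^2)&0.858&1.215&\\
\text{lower bound for }0.995\,(0.575+1.25b)&&1.194&1.567
\end{array}
\]
Thus $K(1,b^2)\ge0$ for $b\le0.8$. By scaling, it remains to consider the points $(x,0.64)$ with $0\le x\le1$. Both $h$ and $G\chi$ are nondecreasing in $x$, and $g(x,0.64)\ge1.6$. At these points (\ref{K1}) therefore gives $K\ge0.995\cdot1.6-\mathcal R(0.8)>0$.
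\end{proof}

\subsection{The contribution of the long excursions.}
We use the classical relation between integrated Brownian motion and its bridge (cf.\ \cite{La}). Let $Y$ be the position of the free particle started at $(x,v)$ and conditioned on $Z_t=(0,-u)$. Then
\begin{equation}\label{mob}
\tilde Y(\theta)=(1+\theta/t)^3\,Y\Big(\frac\theta{1+\theta/t}\Big),\qquad\theta\ge0,
\end{equation}
is the position of a free particle which starts at $(x,v+3x/t)$ and feels an additional constant force $\gamma=2u/t$. Indeed, the mean of $Y$ is the cubic which interpolates the data, and (\ref{mob}) maps it to $x+(v+3x/t)\theta+u\theta^2/t$. For $t=1$ and $s\le s'$, the covariance $\frac16s^2(1-s')^2(3s'-s-2ss')$ of $Y$ is mapped to $\frac16\theta^2(3\theta'-\theta)$.

Let $\Pi_\gamma(z)$ be the probability that the particle with the additional force $\gamma>0$ never hits the wall. By (\ref{rice}) and (\ref{mob}),
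\begin{equation}\label{hit}
\PP_z(T\in dt,\ u\in du)=u\,k_t(z;0,-u)\,\Pi_{2u/t}(x,v+3x/t)\,dt\,du .
\end{equation}
Comparing with (\ref{mck}), we find that $\Pi_\gamma(0,a)=\operatorname{erf}\sqrt{3\gamma a}$. Equivalently,
\begin{equation}\label{erf}
e^{\gamma a}\Pi_\gamma(0,a)=c_\gamma\sqrt a\,\varphi(\gamma a),\qquad c_\gamma=2\sqrt{3\gamma/\pi},\qquad\varphi(y)=\int_0^1e^{y(1-3s^2)}ds .
\end{equation}
We have $\varphi(0)=1$, $\varphi'(0)=0$ and $0\le\varphi''(y)\le\frac45e^y$ for $y\geq0$. Hence $\varphi$ is nondecreasing on $[0,\infty)$, and $\varphi(y)-1\le\frac25y^2e^y$ there.

\begin{lemma}\label{Pi}
For $(x,v)\in\mathcal D$ we have $e^{\gamma v}\Pi_\gamma(x,v)\le c_\gamma\,\varphi(\gamma v_+)\,h(x,v)$.
\end{lemma}

\begin{proof}
Write $\phi=e^{\gamma v}\Pi_\gamma$ and $C_\delta=\sup_{0<x\le\delta}\phi(x,0)/h(x,0)$. We first show that $\lim_{\delta\to0}C_\delta\le c_\gamma$. Let $f\ge0$ be a nonzero continuous function of $(t,u)$, with compact support in $\{\gamma<2u/t<\gamma'\}$. Since $\Pi$ is nondecreasing in the force and in the velocity, (\ref{hit}) gives
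\[
\Pi_\gamma(x,0)\iint f\,u\,k_t(x,0;0,-u)\,dt\,du\le\E_{(x,0)}f(T,u).
\]
We divide by $h(x,0)$ and let $x\to0$. The density (\ref{nTu}) equals $u\,k_t(0,0;0,-u)\,c_{2u/t}$, so we obtain $\lim C_\delta\le c_{\gamma'}$ for every $\gamma'>\gamma$.

Now let the particle start at $(\delta,-w)$ with $w\geq0$, and let $\sigma$ be the first zero of $V$. Then $X_\sigma\le\delta$. Girsanov's theorem and optional stopping give
\[
\phi(\delta,-w)=\E_{(\delta,-w)}\big[e^{-\gamma^2\sigma/2}\phi(X_\sigma,0);\sigma<T\big]\le C_\delta\,h(\delta,-w).
\]
Next we compare the particles started at $(x,v)$ and at $(x+\delta,v)$, at the time when the first one hits the wall. This gives
\begin{align*}
\phi(x+\delta,v)-\phi(x,v)&=\E_{(x,v)}\big[e^{-\gamma^2T/2}\phi(\delta,-u)\big]\\
&\le C_\delta\,\E_{(x,v)}h(\delta,-u)\le C_\delta\big(h(x+\delta,v)-h(x,v)\big).
\end{align*}
The last step uses that $h(X+\delta,V)-h(X,V)$, stopped at $T$, is a nonnegative martingale. Summing these inequalities and letting $\delta\to0$, we obtain $\phi(x,v)-\phi(0,v)\le c_\gamma(h(x,v)-h(0,v))$. The Lemma now follows from (\ref{erf}).
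\end{proof}

\begin{lemma}\label{cross}
Let $z=(x,-w)$ with $x,w>0$. Let $s=x/w$ and $\Lambda(t)=wt-x$. For every Borel $f\ge0$,
\[
\cS f(z)\ge\int_{3s/2}^\infty\!dt\int_0^\infty\!du\ u\,k_t(0,0;\Lambda(t),w-u)\,c_\gamma\big[1-\varphi(\gamma w)(1-p(z))\big]_+\,f(\Lambda(t),w-u),
\]
where $\gamma=2u/t$.
\end{lemma}

\begin{proof}
We apply (\ref{rice}) under $\PP_{(0,a)}$ with the obstacle $\Lambda_+$. Fix $t\ge3s/2$ and $u>0$, and consider the cubic
\[
Q(\sigma)=\Lambda(\sigma)+\Big(1-\frac\sigma t\Big)^2\Big(x+\Big(\frac{2x}t-w\Big)\sigma\Big)=\frac{\sigma^2}{t^2}\Big(2wt-3x+\Big(\frac{2x}t-w\Big)\sigma\Big).
\]
It has a double zero at $0$, it is tangent to $\Lambda$ at $t$, and it is nonnegative on $[0,t]$. The bridge from $(0,a)$ to $(\Lambda(t),w-u)$ can be written as $Q+Y$, where $Y$ is the bridge from $(0,a)$ to $(0,-u)$. It stays above $\Lambda_+$ if $Y>0$ and $Y>\Lambda-Q$.

The transformation (\ref{mob}) maps $\Lambda-Q$ to $(w-3x/t)\theta-x$, which is at most $\Lambda(\theta)$. The conditional probability in (\ref{rice}) is therefore at least the probability that the particle with force $\gamma$, started at $(0,a)$, stays above both $0$ and $\Lambda$ forever. We have $V_\tau\le w$ at the first crossing $\tau$ of $\Lambda$. By Girsanov's theorem and Lemma \ref{Pi}, this probability is
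\[
\Pi_\gamma(0,a)-\E_{(0,a)}\big[e^{\gamma(V_\tau-a)-\gamma^2\tau/2}\Pi_\gamma(Z_\tau);\tau<T\big]\ge\Pi_\gamma(0,a)-c_\gamma\varphi(\gamma w)\,\E_{(0,a)}[h(Z_\tau);\tau<T].
\]
We divide by $\sqrt a$ and let $a\to0$. By (\ref{erf}), the Markov property at time $s$ and (\ref{conv}), the right-hand side tends to $c_\gamma[1-\varphi(\gamma w)\cS h(z)]$. In the same way, $a^{-1/2}\E_{(0,a)}[f(Z_\tau);\tau<T]\to\cS f(z)$ for bounded $f$. Fatou's lemma gives the result for bounded $f$, and monotone convergence gives it in general.
\end{proof}

\begin{proof}[End of the Proof of Proposition \ref{sub}]
Clearly $F$ has degree $1/2$ and $F\le0.995\,g$. By Lemma \ref{Kpos} we have $F\ge h$, and also $1.37F\ge0.995\,g$ for $v\le0$. For $v\ge0$ we have $g\le Ch$ by homogeneity. Thus $F\ge cg$.

If $v\ge0$, then $\psi=0$. It remains to bound $\cS K$ at $z=(x,-w)$. Put
\[
s_0=\max\{s,(w/0.064)^2\},\qquad\delta_0=w/\sqrt{s_0}\le0.064,\qquad\delta_1=\sqrt{2/3}\,\delta_0 .
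\]
Since $0.064=0.16^{3/2}$, we have $(\delta_0/0.064)^{1/4}=1-\chi(z)$.

We apply Lemma \ref{cross} to $K\ge0$, and keep only $t\ge3s_0/2$ and $u>w$. Write $u-w=\eta\sqrt t$ and $\delta=w/\sqrt t\le\delta_1$. Then $\gamma w=2\delta(\eta+\delta)$ and $w(t-s_0)\le\Lambda(t)\le wt$. By (\ref{kernel}),
\[
u\,k_t(0,0;\Lambda(t),w-u)\,c_\gamma\,du\ge c_nt^{-5/4}\eta^{3/2}e^{-2\eta^2}\,\omega\,d\eta,\qquad\omega=e^{-6\delta(\eta+\delta)}=e^{-3\gamma w}.
\]
Let $\langle\cdot\rangle$ denote integration against $c_nt^{-5/4}\eta^{3/2}e^{-2\eta^2}d\eta\,dt$ over $\eta>0$, $t\ge3s_0/2$. With $K,g,h$ evaluated at $(\Lambda(t),-\eta\sqrt t)$, we obtain
\begin{equation}\label{SK}
\cS K(z)\ge p(z)\,\langle\omega K\rangle-(1-p(z))\,\big\langle\omega\,(\varphi(\gamma w)-1)K\big\rangle .
\end{equation}
We will use $c_Lc_n=1.18122\ldots$ and the formulas
\[
\int_{3s_0/2}^\infty\delta^k\,\frac{dt}t=\frac2k\,\delta_1^k,\qquad\int_0^\infty\eta^ke^{-2\eta^2}d\eta=2^{-(k+3)/2}\,\Gamma\Big(\frac{k+1}2\Big).
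\]
For $k=\frac54,-\frac14,\frac94$, the last integral equals $0.21589\ldots$, $0.91392\ldots$, $0.14533\ldots$ respectively.

By (\ref{gneg}), $K\le g\le c_L(\delta t/\eta)^{1/4}$. Also $\omega(\varphi(\gamma w)-1)\le\frac{16}5\delta^2(\eta^2+\delta^2)$. Since $\delta_1<0.0523$, this gives
\begin{equation}\label{err}
\big\langle\omega\,(\varphi(\gamma w)-1)K\big\rangle\le0.5\,\delta_1^{9/4}<0.001 .
\end{equation}

For the main term we use $\omega K\ge0.995\,\omega g-1.37\,h$. The monotonicity in $x$, together with (\ref{gneg}) and (\ref{Hval}), gives
\begin{gather*}
\omega g\ge c_L\Big(\frac{\delta t}\eta\Big)^{1/4}\Big[\Big(1-\frac{s_0}t\Big)^{1/4}-\frac m4\,\delta^{1/2}\eta^{-3/2}-6\delta\eta-6\delta^2\Big],\\
\int_0^\infty\eta^{3/2}h\,d\eta\le t^{1/4}\int_0^\infty\eta^{3/2}h(\delta,-\eta)\,d\eta=\frac\pi{12}\,t^{1/4}\delta .
\end{gather*}
Integrating in $\eta$, we obtain
\[
\langle\omega K\rangle\ge\int_{3s_0/2}^\infty\Big[0.2537\,\delta^{1/4}\Big(1-\frac{s_0}t\Big)^{1/4}-0.141\,\delta^{3/4}-0.547\,\delta-1.025\,\delta^{5/4}-1.53\,\delta^{9/4}\Big]\frac{dt}t .
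\]
By concavity, $(1-y)^{1/4}\ge1-0.361y$ on $[0,2/3]$. Hence $\int_0^{2/3}y^{-7/8}(1-y)^{1/4}dy\ge7.4$, and
\[
\langle\omega K\rangle\ge1.8773\,\delta_0^{1/4}-0.376\,\delta_1^{3/4}-1.094\,\delta_1-1.64\,\delta_1^{5/4}-1.36\,\delta_1^{9/4}.
\]
At $\delta_0=0.064$ the right-hand side exceeds
\[
0.9440-0.0412-0.0573-0.0411-0.0018>0.802 .
\]
Its quotient by $\delta_0^{1/4}$ decreases with $\delta_0$. Therefore $\langle\omega K\rangle\ge0.802\,(1-\chi(z))$. Combining this with (\ref{SK}) and (\ref{err}), we arrive at
\[
\cS F=1-p+\cS K\ge0.999\,(1-p)+0.802\,(1-\chi)\,p\ge1.002\,\psi .
\]
Applying $G$ and using Lemma \ref{GS}, we obtain $\cP F\ge1.002\,F$.
\end{proof}

\subsection{Construction of the perturbed force.}
In order to apply Lemma \ref{growth} we need to truncate $F$.

\begin{lemma}\label{trunc}
There is $R\ge1$ such that $\cP(F\wedge R)(z)\ge1.001\,F(z)$ whenever $F(z)\le1$.
\end{lemma}

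\begin{proof}
We first note that $F$ is continuous in $\mathcal D$. The bounded function $\psi$ depends only on $v^3/x$ and has at most countably many discontinuities. By the product structure of $\mu$, each of the sets $\{I=x+vt\}$ and $\{(v-A)^3=c(x+vt-I)\}$, $c\in\mathbb R$, is $\mu$-null. Continuity then follows by dominated convergence.

Every point of $\mathcal D$ is a dilate of a point of
\[
\Sigma=\{(x,1):0\le x\le1\}\cup\{(1,v):|v|\le1\}\cup\{(w,-w):w\ge1\}.
\]
By Proposition \ref{sub} and Lemma \ref{gbounds}, $F\ge c$ on $\Sigma$. By scaling, it is enough to find one $R$ which works for all $z\in\Sigma$.

Suppose that the inequality fails at $z_j\in\Sigma$ with $R=j$. If $z_j\to z\in\Sigma$ along a subsequence, then $T_{z_j}\to T_z$, because the impact is transversal. Since $Z$ is continuous at times when $X>0$, Fatou's lemma gives $\liminf\cP(F\wedge j)(z_j)\ge\cP F(z)\ge1.002\,F(z)$. This is a contradiction.

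Otherwise $z_j=(w_j,-w_j)$ with $w_j\to\infty$, and then $T_{z_j}\to1$. The lower limit is now at least $\E h(Z_1)$, which equals $\mu(t<1)=c_L$ by (\ref{nh}). On the other hand, $F(z_j)\le0.995\,c_L$ by (\ref{gneg}). This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pzero}]
Suppose that $q=1$ and let $0<\varepsilon<1$. We construct $\mathcal I_\varepsilon$ and $Z'=\Phi(B')$ as in Lemma \ref{lusin}, in successive cycles.

A cycle starts with both particles at the origin. The forces are independent during a time $\varepsilon$, and equal afterwards. Let $\zeta_0$ be the first subsequent time at which one particle is at the origin, and let $z_0$ be the state of the other. Inductively, let $\zeta_{k+1}$ be the time at which the particle that was at $z_k$ reaches the wall, and let $z_{k+1}$ be the state of the other particle at that time. If $z_k=(0,0)$, both sequences remain constant. By the strong Markov property, $(z_k)$ is a Markov chain with transition operator $\cP$.

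Let $N=\inf\{k:F(z_k)\ge1\}$. We call the cycle successful if $N<\infty$, and we denote the probability of success by $\pi_\varepsilon$. By scaling, $F(z_0)$ has the law of $\varepsilon^{1/4}$ times a fixed variable. This variable is positive with positive probability, because at time $\varepsilon$ one particle may be both higher and faster than the other. Lemmas \ref{growth} and \ref{trunc} give
\begin{equation}\label{succ}
\varepsilon^{1/4}+\E\sum_{k<N}F(z_k)\le C\pi_\varepsilon .
\end{equation}
The local time $L$ of $Z$ increases on average by $c_L\varepsilon^{1/4}$ before $\zeta_0$. Given $z_k$, it increases on average by at most $g(z_k)\le CF(z_k)$ during $[\zeta_k,\zeta_{k+1}]$. By (\ref{succ}), its mean increase up to $\zeta_N$ is at most $C\pi_\varepsilon$, where $\zeta_\infty=\lim\zeta_k$.

Since $L_\infty=\infty$, the time $\zeta_\infty$ is finite on $\{N=\infty\}$. By continuity, both particles are then at the wall, and hence at the origin. In this case we start a new cycle at $\zeta_\infty$. After the first successful cycle we keep the forces equal forever. Let $\sigma^*$ be the time $\zeta_N$ of that cycle.

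The cycles are independent and identically distributed, so their number is geometric with mean $1/\pi_\varepsilon$. By (\ref{succ}) and Wald's identity,
\[
\E|\mathcal I_\varepsilon|=\varepsilon/\pi_\varepsilon\le C\varepsilon^{3/4},\qquad\E L_{\sigma^*}\le C .
\]
Thus Lemma \ref{lusin} applies, and the laws of $\sigma^*$ are tight as $\varepsilon\to0$.

At time $\sigma^*$, one particle is at the origin and the other is at a point $(x,v)$ with $g(x,v)\ge1$. Hence $x\ge c_1$ or $v\ge c_1$, for a constant $c_1>0$. Choose $t_0>0$ so that a particle started at the origin has $V_{t_0}-B_{t_0}\le c_1/2$ with probability at least $1/2$. If $v\ge c_1$, then $|X-X'|\ge c_1t_0/2$ at time $\sigma^*+t_0$, with conditional probability at least $1/2$. There are therefore $t,c>0$ such that $\PP(\sup_{[0,t]}|X-X'|\ge c)\ge1/4$ for all $\varepsilon$. This contradicts Lemma \ref{lusin}.
\end{proof}

\section{Nonuniqueness for the original problem.}

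\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $z=(0,0)$, and let $S=\inf\{t:X_t\ne X'_t\}$. The law of $S$ is invariant under dilations. Hence $S\in\{0,\infty\}$ almost surely, and $\PP(S=\infty)=q$. If $r\ge r_c$, Proposition \ref{Ppos} gives $q=0$, and the result follows.

Let $r<r_c$. For any initial state, the two solutions coincide up to $\zeta$, which is a finite stopping time of $B$. By the strong Markov property, after $\zeta$ they are solutions from the origin which are conditionally independent given the shifted force. They therefore coincide forever with probability $q$, and otherwise they separate at $\zeta$.

Now let both solutions start at the origin again. Given $Z_1$, the future of $Z$ and the increments of $B$ after time $1$ are independent of the past. Consequently, given the past of $(Z,Z',B)$ at time $1$, on the event $\{S>1\}$ the two futures form the conditionally independent pair started at $Z_1$. Hence
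\[
q=\PP(S=\infty)=\PP(S>1)\,q=q^2 .
\]
By Propositions \ref{Ppos} and \ref{Pzero} we have $q<1$. Thus $q=0$, and the solutions separate at $\zeta$ almost surely, for every initial state.

Finally, $\PP(Z=Z'\mid B)$ is the sum of the squared masses of the atoms of the conditional law of $Z$ given $B$. This law therefore has no atoms. Since the law of $(Z,B)$ is unique, no solution is a function of $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For almost every $B$, the conditional law is carried by solutions of (\ref{SDE}) and has no atoms. This proves the first assertion.

Let $z=(0,0)$. If $X_1=X_1'$ almost surely, then scaling and continuity would give $X=X'$. Hence there is $c>0$ such that $\PP(|X_t-X_t'|\ge2ct^{3/2})\ge2c$ for $t=1$, and then for all $t>0$ by scaling. The pairs $(X_t,Y)$ and $(X_t',Y)$ have the same law, and the triangle inequality concludes the proof.
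\end{proof}

\end{document}
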